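# A short proof of the Goodearl–Yakimov theorem on integral quantum cluster structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodearl and Yakimov proved that integral forms of symmetric quantum nilpotent algebras are quantum cluster algebras and equal their upper cluster algebras. They deduced this from the case of a field, which is the main theorem of a memoir. We give a short direct proof that does not use the field case, and we show that their integrality and symmetrizability hypotheses can be dropped. Their application to quantum unipotent cells then follows from one commutator computation.

## 1. Introduction

The main theorem of [GY21] is Theorem A, whose general form is Theorem 4.8 there. (We use the arXiv numbering.) It concerns a normalized symmetric CGL extension $R$ with generators $x_1,\dots,x_N$, and a subring $\mathbb D$ of the base field. It assumes two conditions (A) and (B) on scalars. It also assumes that $R_{\mathbb D}=\mathbb D\langle x_1,\dots,x_N\rangle$ is an iterated Ore extension of $\mathbb D$ containing certain prime elements $y_1,\dots,y_N$. It concludes that $R_{\mathbb D}$ is a quantum cluster algebra over $\mathbb D$ and equals the upper cluster algebra. Theorem B of [GY21] applies this to the dual canonical forms of all quantum unipotent cells of symmetrizable Kac–Moody type.

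**Previous work.** To my knowledge, [GY21] contains the only proof of Theorem A. It starts from the theorem over a field [GY17, Theorem 8.2] and several intermediate results of that memoir. It then proves integrality of all reordered presentations and their prime elements, and intersects Ore localizations over $\mathbb D$. Its proof of Theorem B also classifies the graded prime ideals of quantum unipotent cells.

For symmetric Kac–Moody algebras, the integral cluster structure was obtained earlier by categorification [KKKO]. Qin [Q] proves equality with the upper cluster algebra for double Bott–Samelson seeds. In the Poisson setting, Lu–Matviichuk [LM] and Liu–Lu–Mi [LLM] give explicit exchange matrices. The latter paper still refers to Goodearl and Yakimov for mutation equivalence and for equality with the cluster algebra.

**What is new.** We prove all of [GY21, Theorem 4.8], including the field case, without (B) and without either hypothesis on $R_{\mathbb D}$. Beyond the basic definitions we quote two results: the existence of the $y_k$, which is needed to state the theorem, and the Laurent phenomenon. There are three simplifications.

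1. We index the Laurent monomials of all seeds by their leading exponents, which lie in one lattice. A rigidity property of this lattice forces binomial exchange relations and gives all exchange matrices at once.
2. The Laurent phenomenon shows that the coefficients in these relations equal $1$. This replaces the normalization computations of [GY17].
3. The Laurent phenomenon also gives integrality, by subtraction of leading terms. For a reader who accepts the field case, the few lines of §6.2 replace the proofs in [GY21, §4].

Section 7 proves Theorem B without prime spectra or quantum minors.

The seeds, their normalization and the equations characterizing their exchange matrices are due to Goodearl and Yakimov. Our vectors $\beta^{ab}$ have Poisson counterparts in [LM, LLM]. Leading-term arguments with standard monomials are familiar in cluster theory; see for example [Q].

## 2. Setting and statement

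### 2.1. The algebras

Let $\mathbb K$ be an infinite field and
$$R=\mathbb K[x_1][x_2;\theta_2,\delta_2]\cdots[x_N;\theta_N,\delta_N],\qquad \mathcal F=\operatorname{Fract}R.$$
For an interval $I\subseteq[1,N]$, put $R_I=\mathbb K\langle x_i:i\in I\rangle$. We assume that $R$ is a *symmetric CGL extension*. This means that a torus $H$ acts rationally on $R$ by automorphisms, each $x_k$ is an eigenvector with character $\chi_k$, and the following hold.

- Each $\delta_k$ is locally nilpotent. For $j<k$ we have $\theta_k(x_j)=\lambda_{kj}x_j$ and $\delta_k(x_j)\in R_{[j+1,k-1]}$. Put $\lambda_{jk}=\lambda_{kj}^{-1}$ and $\lambda_{kk}=1$.
- There are $h_k,h_k^*\in H$ with $\chi_j(h_k)=\lambda_{kj}$ for $j<k$ and $\chi_j(h_k^*)=\lambda_{kj}$ for $j>k$. Neither $\lambda_k=\chi_k(h_k)$ nor $\lambda_k^*=\chi_k(h_k^*)$ is a root of unity.

Each $R_I$ is then again such an extension, with its generators adjoined in either increasing or decreasing order [GY16, Corollary 6.4]. As in [GY21], we assume:

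**(A)** The $\lambda_{kj}$ have square roots $\nu_{kj}\in\mathbb K$, with $\nu_{jk}=\nu_{kj}^{-1}$ and $\nu_{kk}=1$, which generate a group without elements of order $2$.

Let $\nu$ and $\lambda=\nu^2$ be the bicharacters of $\mathbb Z^N$ with $\nu(e_k,e_j)=\nu_{kj}$. Write $\chi(f)=\prod_k\chi_k^{f_k}$ and $e_J=\sum_{j\in J}e_j$.

By a *prime* of $R_I$ we mean an $H$-eigenvector $y$ such that $yR_I=R_Iy$ and $R_I/yR_I$ is a domain. We list primes up to scalars. The first quoted result is the following.

**(P)** [GY16, Theorem 4.3]. The primes of $R_{[1,k]}$ arise from those of $R_{[1,k-1]}$ in one of two ways. Either $y_k=x_k$ is added, or one prime $y_{p(k)}$ is replaced by $y_k=y_{p(k)}x_k-c_k$ with $c_k\in R_{[1,k-1]}$.

The *colours* are the classes of the equivalence relation on $[1,N]$ generated by $k\sim p(k)$. Let $C(k)$ be the colour containing $k$.

### 2.2. Leading terms

Order $\mathbb Z^N$ by comparing the last coordinate in which two vectors differ. This well-orders $\mathbb N^N$. Put
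$$x^f=x_1^{f_1}\cdots x_N^{f_N},\qquad \mathcal S(f)=\prod_{j<k}\nu_{kj}^{f_jf_k},\qquad X^f=\mathcal S(f)x^f.$$
The $X^f$ with $f\in\mathbb N^N$ form a basis of $R$. If the highest term of $z\ne0$ is $cX^f$, we call $f$ the *degree* of $z$ and $c$ its *leading coefficient*. We call $z$ *monic* if $c=1$.

The Ore relations show that $X^fX^g$ has leading term $\nu(f,g)X^{f+g}$. So the leading term is a multiplicative map from $R\setminus\{0\}$ to the group $\mathbb K^\times\times\mathbb Z^N$ with product twisted by $\nu$. It therefore extends to $\mathcal F^\times$. Passing to a common denominator shows that adding an element of smaller degree does not change a leading term.

### 2.3. Quantum seeds

We follow [BZ] and [GY17, Chapter 2]. A *toric frame* is a map $M:\mathbb Z^N\to\mathcal F$ with $M(f)M(g)=\Omega(f,g)M(f+g)$ for an alternating bicharacter $\Omega$. Its values must be linearly independent and generate $\mathcal F$ as a division algebra.

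A *seed* is a pair $(M,B)$, where $B$ is an integer matrix with columns $B^l\in\mathbb Z^N$ indexed by a set of exchangeable indices. Its principal part must be skew-symmetrizable, $\Omega(B^l,e_j)$ must be $1$ for $j\ne l$, and $\Omega(B^l,e_l)$ must not be a root of unity.

Mutation at $k$ produces a new seed. It replaces the variable $M(e_k)$ by
$$M(g)+M(g-B^k),\qquad g=-e_k+[B^k]_+ .$$
The new bicharacter is $\Omega$ written in the basis with $e_k$ replaced by $g$. Row and column $k$ of $B$ change sign, and every other entry becomes $B_{ij}+[B_{ik}]_+B_{kj}+B_{ik}[-B_{kj}]_+$.

Let $\mathbb D\subseteq\mathbb K$ be a subring containing the values of $\Omega$, and let $\mathrm{inv}$ be a set of frozen variables. The cluster algebra $\mathsf A_{\mathbb D}(\mathrm{inv})$ is generated over $\mathbb D$ by the variables of all seeds in the mutation class and the inverses of those in $\mathrm{inv}$. For each seed, take the $\mathbb D$-algebra generated by its variables and the inverses of those that are exchangeable or in $\mathrm{inv}$. The upper cluster algebra $\mathsf U_{\mathbb D}(\mathrm{inv})$ is the intersection of these algebras. The second quoted result is the Laurent phenomenon.

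**(L)** [BZ], [GY17, Theorem 2.15]. $\mathsf A_{\mathbb D}(\mathrm{inv})\subseteq\mathsf U_{\mathbb D}(\mathrm{inv})$.

### 2.4. The theorem

A *string* is a nonempty intersection of a colour with an interval. Lemma 2 below attaches to each string $J$ a monic element $Y_J$ of degree $e_J$. These are the normalized interval primes of [GY21]. In particular $Y_{\{k\}}=x_k$. We put $Y_\varnothing=1$.

Let $\Xi$ be the set of permutations $\sigma$ of $[1,N]$ such that every $\sigma[1,k]$ is an interval. For $\sigma\in\Xi$, put
$$J_k=\sigma[1,k]\cap C(\sigma(k)),\qquad v_k=e_{J_k}.$$
Let $k^+$ and $k^-$ be the next and the previous position $j$ with $\sigma(j)\in C(\sigma(k))$, when they exist. Call $k$ exchangeable if $k^+$ exists.

In §3 we construct the toric frame $M_\sigma$ with $M_\sigma(e_k)=Y_{J_k}$ and $\Omega_\sigma(e_k,e_j)=\nu(v_k,v_j)$. It is the frame of [GY21, §3.5]. Its frozen variables are the $Y_C$ for the colours $C$.

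The normalization condition is:

**(N)** Whenever $a=p(b)$, the element $x_b-\nu_{ab}x_a^{-1}Y_{\{a,b\}}$ is monic.

If $Y_{\{a,b\}}=\nu_{ba}(x_ax_b-u)$ and $u$ has leading term $\pi x^f$, this says that $\pi=\mathcal S(f-e_a)$. That is exactly the condition of [GY21, §3.4].

**Theorem 1.** *Let $R$ be a symmetric CGL extension satisfying (A) and (N). Let $\mathbb D\subseteq\mathbb K$ be any subring containing all $\nu_{kj}^{\pm1}$.*

*(a) For each $\sigma\in\Xi$ there is a unique integer matrix $B_\sigma$ such that, for every exchangeable $l$, the element $M_\sigma(B_\sigma^l)$ is $H$-invariant and*
$$\Omega_\sigma(B_\sigma^l,e_j)=1\quad(j\ne l),\qquad \Omega_\sigma(B_\sigma^l,e_l)^2=\lambda^*_{\min C(\sigma(l))}.$$
*The pair $\Sigma_\sigma=(M_\sigma,B_\sigma)$ is a seed. If Condition (B) of [GY21] holds, its integers are skew-symmetrizers.*

*(b) Suppose that $\sigma$ and $\sigma'=\sigma\circ(k,k+1)$ lie in $\Xi$. If $\sigma(k)$ and $\sigma(k+1)$ have different colours, then $\Sigma_{\sigma'}$ is $\Sigma_\sigma$ relabelled by $(k,k+1)$. Otherwise $\Sigma_{\sigma'}=\mu_k\Sigma_\sigma$. All the $\Sigma_\sigma$ are mutation equivalent up to relabelling. In particular, all $Y_J$, including all $x_k$, are cluster variables.*

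*(c) We have $R_{\mathbb D}=\bigoplus_{f\in\mathbb N^N}\mathbb D x^f$. For every set $\mathrm{inv}$ of frozen variables, possibly empty,*
$$R_{\mathbb D}[Y^{-1}:Y\in\mathrm{inv}]=\mathsf A_{\mathbb D}(\mathrm{inv})=\mathsf U_{\mathbb D}(\mathrm{inv}).$$

*(d) $R_{\mathbb D}$ is an iterated Ore extension of $\mathbb D$ and contains all $y_k$. It is noetherian if $\mathbb D$ is. It is generated by the first variables of the $N$ seeds with $\sigma=(j,\dots,N,j-1,\dots,1)$.*

(In [GY21] the mutation in (b) is printed with an additional transposition. With the present indexing none is needed, as the case $N=2$ shows.)

## 3. The toric frames

**Lemma 2.** *There are monic elements $Y_J$ of degree $e_J$, one for each string $J$, such that the following hold for every interval $I$.*

*(i) The primes of $R_I$ are the $Y_{I\cap C}$, for the colours $C$ meeting $I$.*

*(ii) If $a$ is an endpoint of $I$ and $J=I\cap C(a)$, then $Y_J\in\mathbb K^\times Y_{J\setminus a}\,x_a+R_{I\setminus a}$.*

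*(iii) Each $Y_{I\cap C}$ commutes up to a scalar with $Y_{J'}$ for every string $J'\subseteq I$.*

*Proof.* By (P) for the increasing order, the degrees of the primes of $R_I$ are the vectors $e_J$ for the blocks $J$ of a partition $\Pi_I$ of $I$. The blocks of $\Pi_{[1,N]}$ are the colours.

Let $a$ be either endpoint of $I$, and apply (P) to the order ending in $a$. Passing from $R_{I\setminus a}$ to $R_I$ creates one prime $yx_a-c$, where $y$ is $1$ or an old prime. All old primes other than $y$ are kept. Since $\Pi_I$ and $\Pi_{I\setminus a}$ are both partitions, the new block must consist of $a$ and the block of $y$.

Thus $\Pi_{I\setminus a}$ is the restriction of $\Pi_I$, and so every $\Pi_I$ is the partition by colours. Removing an endpoint outside $J$ does not change the prime with block $J$. That prime therefore depends only on $J$. This proves (i) and (ii).

Conjugation by $Y_{I\cap C}$ is a degree-preserving automorphism $\phi$ of $R_I$ that commutes with $H$. So $\phi(x_i)\in\mathbb Kx_i+R_{[1,i-1]}$ for $i\in I$. The same argument for the decreasing order gives $\phi(x_i)\in\mathbb Kx_i+R_{[i+1,N]}$. Hence $\phi(x_i)\in\mathbb Kx_i+\mathbb K$, and the constant term vanishes because $\chi_i\neq1$.

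Therefore $\phi$ preserves each $R_{I'}$ with $I'\subseteq I$ and permutes its primes. They have distinct degrees, so $\phi$ fixes each up to a scalar. ∎

Fix $\sigma\in\Xi$. Since $v_k-v_{k^-}=e_{\sigma(k)}$, the $v_k$ form a basis of $\mathbb Z^N$, and
$$f=\sum_k\bigl(f_{\sigma(k)}-f_{\sigma(k^+)}\bigr)v_k.\tag{1}$$
Terms with a nonexistent index are zero.

By (iii), the $Y_{J_k}$ commute up to scalars. For $f\in\mathbb Z^N$, let $Z_\sigma(f)$ be the Laurent monomial in them that has degree $f$, scaled to be monic. It has character $\chi(f)$. Comparing leading terms gives
$$Z_\sigma(f)Z_\sigma(g)=\nu(f,g)Z_\sigma(f+g).$$
The $Z_\sigma(f)$ have distinct degrees, so they form a basis of a quantum torus $\mathcal T_\sigma$. Let $\mathcal T_\sigma^+$ be the subalgebra generated by the $Y_{J_k}$ and the inverses of the exchangeable ones.

Solving (ii) successively for $x_{\sigma(1)},x_{\sigma(2)},\dots$ gives
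$$R\subseteq\mathcal T_\sigma^+,\qquad R_{\sigma[1,k]}\subseteq\operatorname{span}\{Z_\sigma(f):\operatorname{supp}f\subseteq\sigma[1,k]\}.\tag{2}$$
So $M_\sigma(m)=Z_\sigma(\sum_k m_kv_k)$ is the required toric frame.

## 4. The exchange relations

**Lemma 3 (rigidity).** *If $\chi(f)=1$ and $\operatorname{supp}f\subseteq[a,b]$, then*
$$\lambda(f,e_b)=\lambda_b^{f_b},\qquad \lambda(f,e_a)=(\lambda_a^*)^{f_a}.$$
*Every $g\in\mathbb Z^N$ is determined by $\chi(g)$ and $\lambda(g,\cdot)$.*

*Proof.* Evaluate $\chi(f)=1$ at $h_b$ and at $h_a^*$. For the last claim, apply the first formula to a nonzero difference $f$ of two candidates, with $b=\max\operatorname{supp}f$. It would make $\lambda_b$ a root of unity. ∎

The next result does not use (N).

**Proposition 4.** *Let $a<b$ have the same colour $C$. Put $J=[a,b]\cap C$ and $J^\circ=J\setminus\{a,b\}$. Then $\lambda_a^*=\lambda_b^{-1}$, and this scalar $\rho_C$ depends only on $C$. There is a unique $\beta^{ab}\in\mathbb Z^N$ with*
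$$\chi(\beta^{ab})=1,\qquad \lambda(\beta^{ab},f)=\rho_C^{\,f_a-f_b}\quad\text{for all }f.\tag{3}$$
*It has the form*
$$\beta^{ab}=e_J+e_{J^\circ}-\sum_{C'\ne C}m_{C'}\,e_{[a,b]\cap C'},\qquad m_{C'}\in\mathbb N.\tag{4}$$
*There is $t_{ab}\in\mathbb K^\times$, depending only on the presentation of $R_{[a,b]}$, with the following property. If $k=b-a$ and $\sigma\in\Xi$ has $\sigma(k)=a$ and $\sigma(k+1)=b$, then*
$$Y_{J\setminus a}=Z_\sigma(e_{J\setminus a})+t_{ab}\,Z_\sigma(e_{J\setminus a}-\beta^{ab}).\tag{5}$$

*Proof.* Such a $\sigma$ exists: begin with $a+1,\dots,b-1,a,b$. Fix one, and put $\sigma'=\sigma\circ(k,k+1)\in\Xi$ and $Z=Z_\sigma$. The variables of $\sigma$ and $\sigma'$ agree except at position $k$, where they are $y=Y_{J\setminus b}$ and $y'=Y_{J\setminus a}$. Put
$$v'=e_{J\setminus a},\qquad u=y\bigl(y'-Z(v')\bigr)=yy'-\kappa\,Y_{J^\circ}Y_J,$$
where $\kappa$ is a nonzero scalar.

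*Step 1: the element $u$.* By Lemma 2, both terms on the right lie in $\mathbb K^\times yY_{J^\circ}x_b+R_{[a,b-1]}$. They have the same leading term, so $u\in R_{[a,b-1]}$. By Lemma 2(ii) at the endpoint $a$, the element $u$ is at most linear in $x_a$.

Also $u\ne0$. Otherwise the prime $Y_J$ of $R_{[a,b]}$ would divide $y$ or $y'$. But the degree of a nonzero multiple of $Y_J$ is at least $e_J$ in every coordinate.

*Step 2: $u$ is a monomial.* Let $Z(v'-\beta)$ occur in the expansion of $y^{-1}u$. By (2), $\beta$ is supported in $[a,b]$ and $\beta_b=1$.

The element $y'=Z(v')+y^{-1}u$ is an eigenvector for $H$. It is also an eigenvector for conjugation by each $Z(v_j)$ with $j\ne k$, since both are variables of $\sigma'$. All its terms share these eigenvalues. So $\chi(\beta)=1$ and $\lambda(\beta,v_j)=1$ for $j\neq k$. By (1), $\lambda(\beta,f)=\rho^{f_a-f_b}$, where $\rho=\lambda(\beta,v_k)$. Lemma 3 now gives
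$$\rho=\lambda_b^{-1}=(\lambda_a^*)^{\beta_a}.$$
Hence $\beta_a\ne0$. By Lemma 3 again, only one $\beta$ can occur. Call it $\beta^{ab}$. This proves (5) for the chosen $\sigma$.

Now $m=\deg u=e_J+e_{J^\circ}-\beta^{ab}$ lies in $\mathbb N^N$. By Step 1, $m_a=1-\beta_a$ is $0$ or $1$. Therefore $\beta_a=1$ and $\lambda_a^*=\lambda_b^{-1}$. This holds for all $a<b$ in $C$, so the common value is $\lambda_{\max C}^{-1}$. This proves (3).

*Step 3: the shape of $\beta^{ab}$.* Put $\beta^{ba}=-\beta^{ab}$. By (3) and Lemma 3,
$$\beta^{ac}+\beta^{cb}=\beta^{ab}\qquad\text{for all distinct }a,b,c\in C.\tag{6}$$
So $\beta^{ab}_c=2$ for $c\in J^\circ$, and $m$ vanishes on $C$.

Let $a<a'<b'<b$, where $a'$ and $b'$ have a common colour $C'\neq C$. Since $\beta^{a'b'}$ vanishes at $a$ and $b$, formula (3) gives
$$1=\lambda(\beta^{ab},\beta^{a'b'})^{-1}=\lambda(\beta^{a'b'},\beta^{ab})=\rho_{C'}^{\,m_{b'}-m_{a'}}.$$
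So $m$ is constant on $[a,b]\cap C'$, which proves (4).

The nonempty sets in (4) are distinct strings $J_j$ of $\sigma$. Hence the two monomials in (5) involve only $y$, $Y_J$, $Y_{J^\circ}$ and the $Y_{[a,b]\cap C'}$. These do not depend on $\sigma$, so $t_{ab}$ depends only on $R_{[a,b]}$. ∎

## 5. The seeds

### 5.1. Proof of Theorem 1(a)

For exchangeable $l$, put $\beta(l)=\beta^{\sigma(l)\sigma(l^+)}$ and $\rho_l=\rho_{C(\sigma(l))}$. Define $B=B_\sigma$ by
$$\beta(l)=\sum_jB_{jl}v_j,\qquad\text{that is,}\qquad B_{jl}=\beta(l)_{\sigma(j)}-\beta(l)_{\sigma(j^+)}.\tag{7}$$
By (1) and (3), $\chi(\beta(l))=1$ and $\nu(\beta(l),v_j)^2=\rho_l^{\delta_{lj}}$. By (A), $\nu(\beta(l),v_j)=1$ for $j\neq l$. These are the required equations, and Lemma 3 gives uniqueness.

It remains to check skew-symmetrizability. For exchangeable $j,l$ we have
$$\rho_l^{B_{lj}}=\lambda(\beta(l),\beta(j))=\rho_j^{-B_{jl}}.\tag{8}$$
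If their colours agree, then $B_{lj}=-B_{jl}$. Otherwise write $\beta(j)=\pm\beta^{ab}$ and $\beta(l)=\pm\beta^{a'b'}$, with $a<b$, $a'<b'$ and, by symmetry, $a<a'$. If $b>b'$, then $B_{jl}=0$. If $b<b'$, then $B_{jl}B_{lj}=-\beta^{a'b'}_b\beta^{ab}_{a'}\le0$ by (4). So $B_{jl}B_{lj}\le0$ in every case.

The $\rho_C$ have infinite order. Choose a homomorphism $\ell$ from the group they generate to $\mathbb Z$ that is nonzero on each of them. Applying $\ell$ to (8) shows that the positive integers $|\ell(\rho_l)|$ skew-symmetrize $B$.

Condition (B) of [GY21] asks for positive integers $d_C$ with $\rho_C^{d_{C'}}=\rho_{C'}^{d_C}$. Such integers are proportional to the $|\ell(\rho_C)|$, so they are also skew-symmetrizers. ∎

### 5.2. Proof of Theorem 1(b)

The set $\Xi$ is connected under the moves $\sigma\mapsto\sigma\circ(k,k+1)$. Indeed, by induction the permutations ending in $N$ are connected, and so are those ending in $1$. One move joins $(2,\dots,N-1,1,N)$ to $(2,\dots,N-1,N,1)$.

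Consider a move $\sigma\mapsto\sigma'$. Since mutation is involutive, we may assume $a=\sigma(k)<b=\sigma(k+1)$. Both are endpoints of $\sigma[1,k+1]$, so $k=b-a$. If their colours differ, the strings and the vectors $\beta(l)$ are merely relabelled.

Suppose their colours agree. By (4), the positive entries of $B^k$ are a $1$ in row $k+1$ and, if $k^-$ exists, a $1$ in row $k^-$. Thus
$$-v_k+\sum_i[B_{ik}]_+v_i=e_{J\setminus a}.$$
So mutation changes the basis $(v_i)$ into the basis $(v'_i)$ of $\sigma'$, and changes $\Omega_\sigma$ into $\Omega_{\sigma'}$.

Substituting the mutation rule for $B'=\mu_kB$ gives
$$\sum_iB'_{ik}v_i'=-\beta(k),\qquad \sum_iB'_{ij}v'_i=\beta(j)+[-B_{kj}]_+\,\beta(k)\quad(j\ne k).$$
By §5.1, $[-B_{kj}]_+$ is $1$ for $j\in\{k^-,k+1\}$ and $0$ otherwise. By (6), the right sides are exactly the vectors $\beta^{\sigma'(j)\sigma'(j^+)}$. Hence $\mu_kB_\sigma=B_{\sigma'}$.

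The mutated variable is $Z_\sigma(e_{J\setminus a})+Z_\sigma(e_{J\setminus a}-\beta^{ab})$. By (5), the next lemma completes the proof.

**Lemma 5.** *All $t_{ab}$ equal $1$.*

*Proof.* Induct on $b-a$. If $J^\circ=\varnothing$, the claim is (N). Otherwise replace $R$ by $R_{[a,b]}$, which by Lemma 2 inherits its colours and the elements $Y_J$. So $a=1$, $b=N$ and $k=N-1$. Take $\sigma,\sigma'$ as above.

By induction, the seeds $\Sigma_\tau$ with $\tau(N)=N$ are mutation equivalent to $\Sigma_\sigma$. Likewise, those with $\tau(N)=1$ are mutation equivalent to $\Sigma_{\sigma'}$. Taking $\tau=(N,\dots,1)$ shows that $x_N$ is a cluster variable in the class of $\Sigma_{\sigma'}$.

The seeds $\Sigma_{\sigma'}$ and $\mu_k\Sigma_\sigma$ have the same bicharacter and the same matrix. So an automorphism $\phi$ of $\mathcal F$ carries the first to the second. Then $\phi(x_N)$ is a cluster variable in the class of $\Sigma_\sigma$. By (L) and (2),
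$$\phi(x_N)-x_N\in\mathcal T_\tau\qquad\text{whenever }\tau(N)=N.\tag{9}$$

The map $\phi$ fixes the first $N-2$ variables, so it fixes $R_{[2,N-1]}$ pointwise. It adds $(1-t_{1N})W$ to $Y_{J\setminus1}$, where $W=Z_\sigma(e_{J\setminus1}-\beta^{1N})$. Lemma 2(ii) gives $x_N=\kappa Y_{J^\circ}^{-1}(Y_{J\setminus1}+c)$ with $\kappa\in\mathbb K^\times$ and $c\in R_{[2,N-1]}$. Therefore
$$\phi(x_N)-x_N=\kappa(1-t_{1N})\,Y_{J^\circ}^{-1}W.$$

By (4), $W$ is a Laurent monomial in the primes of $R_{[1,N-1]}$. So it is a unit in each torus in (9). If $t_{1N}\ne1$, it follows that $Y_{J^\circ}$ is a unit in each of them.

But (5) for the pair $1<p(N)$ writes $Y_{J^\circ}$ as a sum of two distinct monomials in one of these tori, namely for
$$\tau=(2,\dots,p(N)-1,\ 1,\ p(N),\dots,N).$$
The units of a quantum torus are monomials, as one sees by comparing highest and lowest terms. Hence $t_{1N}=1$. ∎

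## 6. Equality of the algebras

### 6.1. An intersection of tori

**Lemma 6.** $\bigcap_{\sigma\in\Xi}\mathcal T_\sigma^+=R$.

*Proof.* One inclusion is (2). For the other, induct on $N$; the case $N=1$ is clear. Let $z\neq 0$ lie in the intersection.

For $a\in\{1,N\}$, put $R'=R_{[1,N]\setminus a}$ and $P_a=Y_{C(a)\setminus a}$. The $\sigma$ ending in $a$ correspond to the admissible orders $\tau$ for $R'$. The algebra $\mathcal T_\sigma^+$ is obtained from $\mathcal T_\tau^+$ by adjoining $P_a^{-1}$ and $Y_{C(a)}\in R$. So for large $n$ and all $\tau$,
$$P_a^nz\in\mathcal T_\tau^+R=\bigoplus_{j\ge0}\mathcal T_\tau^+x_a^j.$$
The powers of $x_a$ are left linearly independent over $\operatorname{Fract}R'$, so the coefficients do not depend on $\tau$. By induction they lie in $R'$. Thus $P_1^nz$ and $P_N^nz$ lie in $R$.

Now take $R'=R_{[1,N-1]}$ and write $z=\sum_{j=0}^dz_jx_N^j$, with $z_d\ne0$ and $P_N^nz_j\in R'$. By Lemma 2(ii), the top coefficient of $P_1$ as a polynomial in $x_N$ is a nonzero scalar multiple of $Q=Y_{C(1)\setminus\{1,N\}}$. This $Q$ is a $\theta_N$-eigenvector. So the top coefficient of $P_1^nz$ is $Q^nz_d$, up to a scalar and a power of $\theta_N$. Hence $Q^nz_d\in R'$.

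We claim that $z_d\in R'$. This is clear if $P_N=1$. Otherwise $P_N$ is a prime of $R'$. By degrees it does not divide $Q$, because $C(N)\setminus N\not\subseteq C(1)\setminus\{1,N\}$. Take the least $j\ge0$ with $r=z_dP_N^j\in R'$. If $j>0$, then $Q^nr\in R'P_N$, so $r\in R'P_N$. This contradicts minimality and proves the claim.

Subtract $z_dx_N^d\in R$ from $z$ and induct on $d$. ∎

### 6.2. Proof of Theorem 1(c) and (d)

Let $L=\bigoplus_f\mathbb D\,Z_{\mathrm{id}}(f)$. The $x_k$ are cluster variables, so (L) gives
$$R_{\mathbb D}[Y^{-1}:Y\in\mathrm{inv}]\subseteq\mathsf A_{\mathbb D}(\mathrm{inv})\subseteq\mathsf U_{\mathbb D}(\mathrm{inv})\subseteq L.$$

Let $0\ne z\in R\cap L$. The $Z_{\mathrm{id}}(f)$ are monic of distinct degrees, so the leading coefficient $c$ of $z$ lies in $\mathbb D$. Then $z-cX^{\deg z}$ lies in $R\cap L$, and it is zero or has smaller degree. Since $\mathbb N^N$ is well-ordered, we obtain
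$$R\cap L=\bigoplus_{f\in\mathbb N^N}\mathbb Dx^f=R_{\mathbb D}.$$

Now let $z\in\mathsf U_{\mathbb D}(\mathrm{inv})$. For a suitable monomial $P$ in the variables of $\mathrm{inv}$, the element $zP$ lies in $L$ and in every $\mathcal T_\sigma^+$. By Lemma 6, $zP\in R\cap L=R_{\mathbb D}$. This proves (c).

The basis in (c) shows that $\mathbb D\langle x_1,\dots,x_{k-1}\rangle=R_{\mathbb D}\cap R_{[1,k-1]}$. This ring is stable under $\theta_k^{\pm1}$, and therefore under $\delta_k:z\mapsto x_kz-\theta_k(z)x_k$. So $R_{\mathbb D}$ is an iterated Ore extension, and it is noetherian if $\mathbb D$ is. Each $y_k$ is a $\mathbb D^\times$-multiple of a variable of $\Sigma_{\mathrm{id}}$. The first variables of the seeds listed in (d) are $x_1,\dots,x_N$. This proves (d). ∎

**Remark.** Rescaling $x_k\mapsto g_kx_k$ multiplies $t_{ab}$ by $\prod_kg_k^{\beta^{ab}_k}$. The last nonzero entry of $\beta^{p(b)b}$ is a $1$ in position $b$. So we can choose $g_1,g_2,\dots$ successively, inside the group generated by the $t_{p(b)b}$, to achieve (N). If all $t_{p(b)b}$ lie in $\mathbb D^\times$, this does not change $R_{\mathbb D}$. This gives Theorem A as phrased in the introduction of [GY21], where $\mathbb D=\mathbb Z[q^{\pm1/2}]$ and these scalars are only required to be powers of $q^{1/2}$.

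## 7. Quantum unipotent cells

Let $\mathbb K=\mathbb Q(q^{1/2})$ and $\mathbb D=\mathbb Z[q^{\pm1/2}]$. Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with Cartan matrix $(c_{ij})$, and put $q_i=q^{(\alpha_i,\alpha_i)/2}$. In $U_q(\mathfrak g)$ we have
$$K_\gamma F_jK_\gamma^{-1}=q^{-(\gamma,\alpha_j)}F_j,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad K_i=K_{\alpha_i}.$$
Lusztig's automorphisms $S_i=T'_{i,-1}$ [Lu, §37.1] satisfy $S_i(K_\gamma)=K_{s_i\gamma}$ and
$$S_i^{-1}(F_i)=-K_i^{-1}E_i,\qquad S_j(F_i)=\sum_{r=0}^{m}(-q_j)^rF_j^{(m-r)}F_iF_j^{(r)}\quad(j\ne i,\ m=-c_{ji}).\tag{10}$$

Fix a reduced expression $w=s_{i_1}\cdots s_{i_N}$. Put $w_k=s_{i_1}\cdots s_{i_k}$, $\Phi_k=S_{i_1}\cdots S_{i_k}$ and $\gamma_k=w_{k-1}\alpha_{i_k}$. The root vector $F_{\gamma_k}=\Phi_{k-1}(F_{i_k})$ lies in $U_q^-$ and has weight $-\gamma_k$. Put
$$x_k=q_{i_k}^{1/2}(q_{i_k}^{-1}-q_{i_k})F_{\gamma_k},\qquad R=\mathbb K\langle x_1,\dots,x_N\rangle.$$
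We identify $A_q(\mathfrak n_+)$ with $U_q^-$ by the usual pairing, as in [GY21]. We use two standard facts [Ki, Proposition 4.26 and Theorems 4.25, 4.27].

- *Dual PBW theorem.* The $x^f$ form a $\mathbb D$-basis of the dual canonical form $A_q(\mathfrak n_+(w))_{\mathbb Z[q^{\pm1}]}\otimes\mathbb D$.
- *Levendorskii–Soibelman relations.* For $j<k$, $x_kx_j-q^{(\gamma_k,\gamma_j)}x_jx_k\in R_{[j+1,k-1]}$.

**Theorem 7** (Theorem B of [GY21]). *The algebra $R$ satisfies the hypotheses of Theorem 1, and its colours are the fibres of $k\mapsto i_k$. In particular,*
$$A_q(\mathfrak n_+(w))_{\mathbb Z[q^{\pm1}]}\otimes\mathbb Z[q^{\pm1/2}]=\mathsf A_{\mathbb D}(\varnothing)=\mathsf U_{\mathbb D}(\varnothing).$$

*Proof. Step 1: the CGL structure.* Let $H$ be the torus whose character group is the root lattice, acting on $x_k$ by $\gamma_k$. Define $h_k$ by $\gamma(h_k)=q^{(\gamma_k,\gamma)}$, and put $h_k^*=h_k^{-1}$. The two facts above give the Ore presentation, with $\lambda_k=q_{i_k}^2$. Condition (A) holds with $\nu_{kj}=q^{(\gamma_k,\gamma_j)/2}$ for $j<k$.

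Since $\theta_k\delta_k=\lambda_k\delta_k\theta_k$, the $q$-Leibniz rule shows that the elements killed by a power of $\delta_k$ form a subalgebra. It contains $x_{k-1},x_{k-2},\dots,x_1$ in turn. So $\delta_k$ is locally nilpotent.

*Step 2: one commutator.* Let $a<b$ be consecutive occurrences of a letter $i$. Put $n_k=-c_{i_ki}$ for $a<k<b$, and $n_k=0$ otherwise. We claim that
$$\delta_b(x_a)\ \text{ has leading term }\ (q_i-q_i^{-1})\,\nu_{ba}X^n.\tag{11}$$

Put $E=\Phi_a(E_i)$, $K=K_{-\gamma_a}$, and $G_k=\Phi_k(F_i)$ for $a\le k<b$. Then $F_{\gamma_a}=-K^{-1}E$ and $F_{\gamma_b}=G_{b-1}$. Hence
$$\delta_b(x_a)=q_i(q_i-q_i^{-1})^2\lambda_{ba}\,K^{-1}[E,G_{b-1}].$$
For $a<k<b$, the element $\Phi_a^{-1}(F_{\gamma_k})$ lies in $U_q^-$ and its weight does not involve $\alpha_i$. So $E$ commutes with $F_{\gamma_k}$. By (10) and induction on $k$,
$$(q_i-q_i^{-1})[E,G_k]=Kz_k-K^{-1}z'_k\qquad\text{with }z_k,z'_k\in R_{[a+1,k]}.$$
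Here $z_a=1$ and, writing $j=i_k$ and $m=n_k$,
$$z_k=\sum_{r=0}^m(-q_j)^rq^{-(m-r)(\gamma_a,\gamma_k)}F_{\gamma_k}^{(m-r)}z_{k-1}F_{\gamma_k}^{(r)}.$$
Since $\delta_b(x_a)\in U_q^-$, the triangular decomposition forces $z'_{b-1}=0$. Thus $\delta_b(x_a)=q_i(q_i-q_i^{-1})\lambda_{ba}z_{b-1}$.

The element $z_k$ has $H$-character $\xi_k=\sum_{l\le k}n_l\gamma_l=\gamma_a+w_k\alpha_i$. So $(\gamma_k,\xi_{k-1}-\gamma_a)=(\alpha_j,\alpha_i)$. Move the powers of $F_{\gamma_k}$ to the right in the recursion. The top term in $F_{\gamma_k}$ is $z_{k-1}F_{\gamma_k}^m$ multiplied by
$$\sum_{r=0}^m\frac{(-q_j)^rq_j^{-m(m-r)}}{[r]_j!\,[m-r]_j!}=\frac{q_j^{-m^2}}{[m]_j!}\prod_{s=1}^m(1-q_j^{2s})=q_j^{-m(m-1)/2}(q_j^{-1}-q_j)^m,$$
by the $q$-binomial theorem. So $z_k$ has the same leading term as $q_j^{-m^2/2}z_{k-1}x_k^m$.

By induction, $z_k$ has degree $\sum_{l\le k}n_le_l$ and leading coefficient $q^{-(\xi_k,\xi_k)/4}$. Since $\xi_{b-1}=\gamma_a+\gamma_b$, the leading term of $z_{b-1}$ is $q_i^{-1}\nu_{ba}^{-1}X^n$. This proves (11).

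*Step 3: the colours.* Let $\varepsilon$ be the indicator vector of $\{k:i_k=i\}$. For the fundamental weight $\varpi_i$ we have
$$\varepsilon_k\gamma_k=w_{k-1}\varpi_i-w_k\varpi_i,\qquad (\gamma_k,\,w_{k-1}\varpi_i+w_k\varpi_i)=0.$$
Telescoping gives $\lambda(e_k,\varepsilon)=q^{(\gamma_k,\,\varpi_i+w\varpi_i)}$. So $\lambda(f,\varepsilon)=1$ whenever $\chi(f)=1$. Taking $f=\beta^{ab}$ and using (3), we see that positions of the same colour carry the same letter.

Conversely, let $a<b$ be consecutive occurrences of $i$. If their colours differed, then $[a,b]\cap C(b)=\{b\}$. Lemma 2(iii) would give $\delta_b(x_a)=0$, contrary to (11).

*Step 4: the normalization.* For such $a,b$, formula (5) reads $x_b=Z_\sigma(e_b)+t_{ab}Z_\sigma(e_b-\beta^{ab})$, and $x_a=Z_\sigma(e_a)$. The scalar $\nu(\beta^{ab},e_a)$ is a power of $q^{1/2}$ with square $\lambda_b^{-1}=q_i^{-2}$. So it equals $q_i^{-1}$, and
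$$\delta_b(x_a)=x_bx_a-\lambda_{ba}x_ax_b=t_{ab}(q_i-q_i^{-1})\,\nu_{ba}Z_\sigma(e_a+e_b-\beta^{ab}).$$
Comparison with (11) gives $t_{ab}=1$, which is (N). Theorem 1 now applies. ∎

The last comparison also gives $\beta^{ab}=e_a+e_b-n$. By (7), the initial exchange matrix is
$$B_{jl}=\begin{cases}1&j=l^+,\\-1&j=l^-,\\ c_{i_ji_l}&l<j<l^+<j^+,\\-c_{i_ji_l}&j<l<j^+<l^+,\\0&\text{otherwise,}\end{cases}$$
where a missing successor is $+\infty$. This is the matrix of [GY21, §7] up to an overall sign, which does not affect the cluster variables. The generators and frames are also those of [GY21], so we obtain the same cluster structure. The additional description of its variables as quantum minors [GY21, Theorem 7.1] is neither used nor reproved here.
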